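# Kottwitz–Rapoport strata with given Newton polygon, Deligne–Lusztig varieties and Springer fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Görtz and Yu described the supersingular Kottwitz–Rapoport strata of the Siegel modular variety with Iwahori level by Deligne–Lusztig varieties, and found their maximal dimension. We extend both results to other Newton polygons. For every polygon we obtain strata which are Deligne–Lusztig bundles over a central leaf. We show that the dimension of an arbitrary stratum exceeds that of its generic leaf by at most the dimension of a Springer fiber of the dual group, and that this bound is sharp. Finally we determine which Newton strata have a top-dimensional component that is open in a Kottwitz–Rapoport stratum, and describe these strata by Deligne–Lusztig varieties.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$, let $g\ge1$, and put $I=\{0,\dots,g\}$. The Siegel modular variety $\mathcal A_I$ over $k$ classifies chains $A_0\to\dots\to A_g$ of isogenies of degree $p$ with compatible principal polarizations at the ends and a level structure away from $p$. For $\emptyset\neq J\subseteq I$, remembering the members indexed by $J$ gives $\pi_{J,I}\colon\mathcal A_I\to\mathcal A_J$.

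The space $\mathcal A_I$ decomposes into Newton strata $\mathcal N_\xi$, and into Kottwitz–Rapoport (KR) strata $\mathcal A_w$ of dimension $\ell(w)$. Görtz and Yu [GY1, GY2] proved that a KR stratum inside the supersingular locus is a disjoint union of Deligne–Lusztig varieties. The largest one has dimension $g^2/2$ for even $g$ and $g(g-1)/2$ for odd $g$. We ask what becomes of these statements for an arbitrary $\xi$.

Write $(m,n)$ for the simple isocrystal of height $h=m+n$ and slope $m/h$. Let $\xi$ have $p$-rank $f$ and contain $(1,1)$ exactly $s$ times. Discard the slopes $0$ and $1$, and one copy of $(1,1)$ if $s$ is odd. The remaining simple factors form dual pairs, of heights $h_1\ge\dots\ge h_r\ge2$. We denote by $c(\xi)=\langle2\rho,\nu_\xi\rangle$ the dimension of a central leaf, and set
$$\overline G_\xi=\prod_{0<m<n}\mathrm{Res}_{\mathbb F_{p^{m+n}}/\mathbb F_p}GL_{d(m,n)}\times\begin{cases}\mathrm{Res}_{\mathbb F_{p^2}/\mathbb F_p}Sp_s& s\text{ even},\\ U_s& s\text{ odd},\end{cases}$$
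where $d(m,n)$ is the multiplicity of $(m,n)$ in $\xi$.

In Section 3 we define *$J$-standard* admissible elements $x$. Each determines a reductive group $\overline G{}'_J$ over $\mathbb F_p$ with Weyl group $W_J$.

**Theorem 1.1.** *Let $x$ be $J$-standard. Then $\mathcal C=\pi_{J,I}(\mathcal A_x)$ is a central leaf. It carries a finite étale $\overline G{}'_J(\mathbb F_p)$-torsor $\widetilde{\mathcal C}$ such that, for all $u\in W_J$,*
$$\mathcal A_{ux}\cong\bigl(\widetilde{\mathcal C}\times X(u)\bigr)/\overline G{}'_J(\mathbb F_p)$$
*as schemes over $\mathcal C$. Here $X(u)$ is the Deligne–Lusztig variety of $\overline G{}'_J$.*

No perfection is needed. Every $\xi$ occurs, with $\overline G{}'_J=\overline G_\xi$ up to a torus. When $x$ is the element $\tau$ of length $0$, the leaf is finite and we recover the main theorem of [GY1].

Most KR strata meet several Newton strata, but each has a generic polygon $\xi_w$. Put $\epsilon=1$ for even $s$ and $\epsilon=3$ for odd $s$, and let
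$$a(\xi)=2\sum_{i<j}\min(h_i,h_j)+\sum_i\bigl(\lfloor h_i/2\rfloor+\min(h_i,\epsilon)\bigr).$$
This is the dimension of the Springer fiber of a unipotent element of $SO_{2(g-f)+1}(\mathbb C)$ of Jordan type $(h_1,h_1,\dots,h_r,h_r,\epsilon)$. We say that $\xi$ *has unit slopes* if all its simple factors satisfy $\min(m,n)\le1$. Our main result concerns every KR stratum.

**Theorem 1.2.** *If $\mathcal A_w$ has generic Newton polygon $\xi$, then*
$$\dim\mathcal A_w\le c(\xi)+a(\xi).$$
*Equality holds for some such $w$ if $\xi$ has unit slopes, and also if all simple factors of $\xi$ of slope $\ne0,1$ have the same height.*

Every Jordan type above comes from a polygon with unit slopes. So $a(\xi)$ is the best possible bound in terms of the heights. For supersingular $\xi$ the type is $(2^g,1)$ or $(2^{g-1},3)$, which explains the two formulas of [GY1]. The table shows the polygons of $p$-rank $0$ for $g=5$.

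| slopes $\le 1/2$ | $1/5$ | $1/4,\,1/2$ | $1/3,\,1/2$ | $2/5$ | $1/2$ |
|---|---|---|---|---|---|
| $c(\xi)$ | 9 | 7 | 4 | 3 | 0 |
| $a(\xi)$ | 3 | 5 | 8 | 3 | 10 |
| largest KR stratum | 12 | 12 | 12 | 6 | 10 |

It is suggested in [GY1] that KR strata account for a significant part of the supersingular locus. We can say exactly for which $\xi$ they account for a top-dimensional part of $\mathcal N_\xi$. Let $X_w(\xi)$ be the affine Deligne–Lusztig variety, that is, the perfected KR stratum of the Rapoport–Zink space.

**Theorem 1.3.** *(1) There is a $w$ with $\xi_w=\xi$ and $\dim\mathcal A_w=\dim\mathcal N_\xi$ if and only if $\xi$ has unit slopes.*

*(2) For such $w$, every top-dimensional component of $X_w(\xi)$ has a dense open subset which maps dominantly to the perfection of the Deligne–Lusztig variety $X(w_0)$ of $\overline G_\xi$, where $w_0$ is the longest element. The non-empty fibers are dense open subsets of a perfected affine space.*

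We do not prove that the bound of Theorem 1.2 is attained for every $\xi$. Nor does Theorem 1.1 cover every non-supersingular stratum with constant polygon.

The elements $w$ with constant polygon were classified by Nie [Ni], and $X_{ux}(\xi)$ was described by He [He1, §4]. What Theorem 1.1 adds is the global, scheme-theoretic statement. Its proof adapts the use of the Hodge filtration in [GY1, §6]. For supersingular strata at other levels see [GH]. Hamacher [Ha1] determined the largest KR strata of given $p$-rank.

The inequality of Theorem 1.2 is proved for all split reductive groups. We combine the reduction to Levi subgroups of [GHKR] with the Plancherel formula. That Springer fibers govern the growth of tempered Hecke modules is part of Lusztig's theory of cells [Lu]. The link with the Plancherel measure is developed for type A in [CGLP]. He [He4] has suggested that cells should be relevant to dimensions of affine Deligne–Lusztig varieties.

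Section 2 collects notation and known facts, and Section 3 proves Theorem 1.1. The upper bound is established in Section 4, and the strata attaining it are constructed in Section 5. Section 6 contains the proof of Theorem 1.3. Section 7 treats the unitary case.

## 2. Notation and preliminaries

### 2.1. Admissible elements

Let $E$ be $\mathbb Q_p$ or $\mathbb F_p((t))$. Let $L$ be its complete unramified extension with residue field $k$, uniformizer $\varpi$ and Frobenius $\sigma$. Put $Z=\frac12+\mathbb Z$, and let $\mathbb V$ be spanned by vectors $e_a$, $a\in Z$, with $e_{a+2g}=\varpi e_a$. We use the alternating form with $\psi(e_a,e_c)=\pm\varpi^{(a+c)/2g}$ if $2g\mid a+c$, and $\psi(e_a,e_c)=0$ otherwise.

Let $\mathfrak A$ be the order stabilizing all lattices $\Lambda_i=\langle e_a;\ a>i\rangle$. Let $\mathcal I\subset GSp_{2g}(L)$ be the corresponding Iwahori subgroup.

By [KR], the admissible elements are the permutations $w$ of $Z$ with
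$$w(a+2g)=w(a)+2g,\qquad w(a)+w(-a)=2g,\qquad a\le w(a)\le a+2g.$$
The union of their double cosets consists of the $y$ with multiplier of valuation $1$ and $y,\varpi y^{-1}\in\mathfrak A$.

An *inversion* of $w$ is a pair $a<c$ with $w(a)>w(c)$, taken modulo translation by $2g$. It is *symmetric* if $2g\mid a+c$. By [BB, §§8.3, 8.4],
$$2\ell(w)=\#\{\text{inversions}\}+\#\{\text{symmetric inversions}\},\tag{2.1}$$
$$x\le w\iff\#\{d\ge a;\ x(d)\le c\}\le\#\{d\ge a;\ w(d)\le c\}\ \text{ for all }a,c.\tag{2.2}$$
A cycle of $x$ of length $h$ with $x^h(a)=a+2gm$ contributes the slope $m/h$, $h$ times, to the polygon $[x]$ of $x$.

In constructions we replace $Z$ by any subset of $\mathbb R\smallsetminus\frac12\mathbb Z$ which is symmetric about $0$, has period $1$, and has $2g$ points per period.

We label KR strata by the position $w$ of Frobenius on the chain of Dieudonné modules. The Hodge filtration then has position $w^*=\varpi w^{-1}$. This is why no inverse appears in Theorem 1.1, in contrast to [GY1].

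### 2.2. Affine Deligne–Lusztig varieties

For a split reductive group $G$ over $E$, let $X_w(b)=\{y\mathcal I;\ y^{-1}b\sigma(y)\in\mathcal Iw\mathcal I\}$. We order $\sigma$-conjugacy classes so that the basic ones are minimal.

**Fact 2.1.**

1. The dimension of $X_w(b)$ is independent of $E$ ([He1, Thm. 6.1], [He2, Thm. 2.23]).
2. There is a largest class $b_w$ meeting $\mathcal Iw\mathcal I$. The classes $\le b_w$ are exactly the classes $[x]$ with $x\le w$ ([Vi, Cor. 5.6], [He3]).
3. One has $\dim X_w(b)+\langle2\rho,\nu_b\rangle\le\ell(w)$, with equality exactly for $b=b_w$ ([He2, Thm. 2.23], [MV, §3.1]).

**Fact 2.2.** In the Siegel case,
$$\dim(\mathcal A_w\cap\mathcal N_\xi)=\dim X_w(\xi)+c(\xi).$$
The Newton stratum of $\xi$ in $\mathcal A_g$ has dimension
$$d(\xi)=\tfrac14g(g+1)+\tfrac12c(\xi)-\tfrac12(g-f-r).$$
This integer is strictly increasing in $\xi$.

The first formula comes from the almost product structure of Newton strata ([Oo, Thm. 5.3], see also [HK]). For the second see [Ha2].

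### 2.3. Reduction to a Levi subgroup

Let $P_0=M_0N_0$ be a standard parabolic subgroup. Let $b$ be basic in $M_0(L)$, with $G$-dominant Newton point $\nu$. The $P_0(L)$-orbits on $G(L)/\mathcal I$ correspond to the Weyl conjugates $P=MN$ of $P_0$. Write $\mathcal I_M,\mathcal I_N$ for the intersections of $\mathcal I$ with $M(L),N(L)$. We identify $M$ with $M_0$ by the Weyl element that matches $\mathcal I_M$ with $\mathcal I_{M_0}$.

Let $\tau_M$ be the element of length $0$ for $M$ with the same image as $b$ in $\pi_1(M)$. For $x$ in the extended affine Weyl group of $M$, put
$$Y_P(w,x)=\mathcal I_N\backslash\{n\in N(L);\ nx\in\mathcal Iw\mathcal I\}.$$

The part of $X_w(b)$ in the orbit $P$ maps to $M(L)/\mathcal I_M$. Take $m\mathcal I_M\in X^M_x(b)$, and put $m'=m^{-1}b\sigma(m)$ and $\Phi=\mathrm{Int}(m')\sigma$. The fiber over this point is
$$\{n\in N(L)/\mathcal I_N;\ n^{-1}\Phi(n)m'\in\mathcal Iw\mathcal I\}.\tag{2.3}$$
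The slopes of $\Phi$ on $\mathrm{Lie}\,N$ are non-negative, so by Lang's theorem this fiber has the dimension of $Y_P(w,x)$. Thus, as in [GHKR, Thm. 11.3.1],
$$\dim X_w(b)=\max_{P,x}\bigl(\dim X_x^M(b)+\dim Y_P(w,x)\bigr).\tag{2.4}$$

## 3. Deligne–Lusztig bundles over central leaves

As in [GY1], $W_J$ is generated by the simple reflections $s_i$ with $i\notin J$. Its orbits on $Z$ are the intervals $\beta=(j,j')$ between consecutive elements of $\pm J+2g\mathbb Z$. We call them *blocks*, and call a block *large* if it has more than one element.

**Definition 3.1.** An admissible $x$ is *$J$-standard* if:

- it is straight, i.e. $\ell(x)=c([x])$;
- it permutes the blocks and is increasing on each;
- $a<x(a)<a+2g$ for all $a$ in large blocks.

Let $\overline G_J$ be the group of periodic isometries of the spaces $\Lambda_j/\Lambda_{j'}$, for the large blocks $(j,j')$. The Frobenius $\sigma'=\mathrm{Int}(x)\sigma$ defines its form $\overline G{}'_J$.

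**Example 3.2.** Given $\xi$, choose a generic real $\theta$ for each slope $m/h<\frac12$. Put a cluster of $d(m,n)$ very close points at $\theta$, and translate it by $\frac1h\mathbb Z$. Add the mirror images, for the dual slope. For slope $\frac12$, put symmetric clusters of $s$ points at $\frac12\mathbb Z$ if $s$ is even, and at $\frac14+\frac12\mathbb Z$ if $s$ is odd.

Let $x$ translate each point by its slope. Two trajectories cross at most once, so $x$ is straight. Taking the clusters of slope $\neq0,1$ as blocks gives $\overline G{}'_J=\overline G_\xi$ up to a torus.

*Proof of Theorem 1.1.* Let $\mathcal C\subset\mathcal A_J$ be the KR stratum of $x$; it is smooth. Extend the universal chain by duality and periodicity. For a large block $\beta=(j,j')$ put
$$H_\beta=\ker(A_j\to A_{j'}),\qquad D_\beta=\mathrm{coker}\bigl(H^1_{DR}(A_{j'})\to H^1_{DR}(A_j)\bigr),$$
and let $\omega_\beta=\mathrm{coker}(\omega_{A_{j'}}\to\omega_{A_j})=\omega_{H_\beta}$.

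Étale locally on $\mathcal C$, the de Rham chain with its Hodge filtration is $\Lambda_j/p\supset x^*\Lambda_j/p\Lambda_j$. Both $x$ and $x^*$ map $\Lambda_j$ into $\Lambda_{j'}$. Hence $\omega_\beta$ has the basis $e_a$, $a\in x^*\beta$, and the map $\omega_\beta\to D_\beta$ is zero.

Write $x^*\beta=(l,l')$. The inverse image of $\omega_{A_j}$ in $H^1_{DR}(A_l)$ surjects onto $\omega_\beta$ and onto $D_{x^*\beta}$, with the same kernel. Moreover, Verschiebung gives surjections $D_\beta\to\omega_\beta^{(p)}$ between bundles of equal rank. We obtain canonical isomorphisms
$$\omega_\beta\cong D_{x^*\beta}\cong\omega_{x^*\beta}^{(p)}.\tag{3.1}$$

The group $H_\beta$ has order $p^{|\beta|}$, and $\omega_\beta$ is locally free of rank $|\beta|$. So $H_\beta$ has height one. Its Verschiebung vanishes, since on $\omega_\beta$ it factors through $D_\beta$. Consequently, over any $\mathcal C$-scheme, the finite locally free subgroups of $H_\beta$ correspond to the locally free quotients of $\omega_\beta$.

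Cartier duality pairs $\omega_\beta$ with $\omega_{-\beta}$, compatibly with orthogonal complements of subgroups. Suitably normalized, these pairings are respected by (3.1) and are alternating on self-dual blocks. Indeed, $\mathcal C$ is reduced, so this can be checked on Dieudonné modules, where it follows from $\psi(Vv,Vv')^\sigma=p\psi(v,v')$.

Thus the $\omega_\beta$ form a $\overline G_J$-bundle, and the scheme $\pi_{J,I}^{-1}(\mathcal C)$ is its bundle of complete flags. Let $\widetilde{\mathcal C}$ classify the trivializations under which (3.1) is the standard map given by $x$. By Lang's theorem this is a $\overline G{}'_J(\mathbb F_p)$-torsor, and
$$\pi_{J,I}^{-1}(\mathcal C)\cong(\widetilde{\mathcal C}\times\overline G_J/B)/\overline G{}'_J(\mathbb F_p).$$

At a $k$-point, a flag $yB$ in the $\omega_\beta$ gives the flag $y'B=\sigma(y)B$ in the $D_\beta$. On these spaces Frobenius acts as $x\sigma$. So the point lies in $\mathcal A_{ux}$ exactly when $y'^{-1}\sigma'(y')\in BuB$. Since $\sigma$ commutes with $\sigma'$ and fixes $u$, this means $yB\in X(u)$. Both sides of the asserted isomorphism are reduced, so it follows.

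The case $u=1$ shows that $\mathcal C=\pi_{J,I}(\mathcal A_x)$. This is a central leaf because, for straight $x$, the set $\mathcal Ix\mathcal I$ is a single $\mathcal I$-$\sigma$-conjugacy class [He1, Prop. 4.5]. ∎

## 4. The upper bound

### 4.1. The Plancherel measure

Let $G$ be split over $\mathbb F_q((t))$, with roots $R$ and $\mathrm{vol}(\mathcal I)=1$. Let $P=MN$ be a standard parabolic subgroup. For a unitary character $\chi$ of $\pi_1(M)$, let $\pi_\chi$ be normalized induced from the twisted Steinberg representation $\mathrm{St}_M\otimes\chi$. Put $e_\alpha=\langle\rho_M,\alpha^\vee\rangle$.

**Fact 4.1** ([Op, Thms. 3.25, 4.43]). Up to a positive constant independent of $q$, the Plancherel density of the family $\pi_\chi$ is
$$q^{-|R^+|}\,{\prod_{\alpha\in R}}'\ \frac{|1-\chi(\alpha^\vee)q^{e_\alpha}|}{|1-\chi(\alpha^\vee)q^{e_\alpha-1}|}.$$
The prime means that identically vanishing factors are omitted.

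Let $u_M$ be a regular unipotent element of the dual Levi subgroup $\widehat M$. Let $\mathcal B_{u_M}$ be its Springer fiber in the flag variety of $\widehat G$.

**Lemma 4.2.** *Fix $w$. As $q\to\infty$, every Fourier coefficient of the function $\chi\mapsto\mathrm{tr}\,\pi_\chi(1_{\mathcal Iw\mathcal I})$ is $O\bigl(q^{(\ell(w)+\dim\mathcal B_{u_M})/2}\bigr)$.*

*Proof.* Fix an open set $\Omega$ of characters which meets every connected component, and on which $\chi(\alpha^\vee)$ stays away from $1$ for all roots outside $M$. On $\Omega$, the factor of $\alpha$ is at least a constant times $1$, $q^{1/2}$ or $q$, according as $e_\alpha\le0$, $e_\alpha=\frac12$ or $e_\alpha\ge1$.

The integers $2e_\alpha$ give the Jacobson–Morozov grading of $\widehat{\mathfrak g}$ for $u_M$. So the exponents add up to
$$\dim\widehat{\mathfrak g}_{\ge2}+\tfrac12\dim\widehat{\mathfrak g}_1=\tfrac12\dim(\widehat G\cdot u_M)=|R^+|-\dim\mathcal B_{u_M}.$$

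We have $\dim\pi_\chi^{\mathcal I}\le|W|$. The Plancherel formula therefore gives a constant $C>0$, independent of $q$, with
$$q^{\ell(w)}=\|1_{\mathcal Iw\mathcal I}\|^2\ge Cq^{-\dim\mathcal B_{u_M}}\int_\Omega|\mathrm{tr}\,\pi_\chi(1_{\mathcal Iw\mathcal I})|^2\,d\chi.$$
The traces lie in a finite-dimensional space of trigonometric polynomials independent of $q$; see (4.1). On that space the $L^2(\Omega)$-norm bounds each coefficient. ∎

### 4.2. Split groups

For a class $b$, choose a minimal standard Levi subgroup $M_0$ containing a basic representative with dominant Newton point. Put $u(b)=u_{M_0}$. The adjoint group of $M_0$ is a product of groups $PGL_h$, and in each of them $b$ has degree prime to $h$.

**Theorem 4.3.** *Let $G$ be split and let $w$ be any element of its extended affine Weyl group. Then*
$$\ell(w)-\langle2\rho,\nu_{b_w}\rangle=\dim X_w(b_w)\le\dim\mathcal B_{u(b_w)}.$$

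*Proof.* We may take $E=\mathbb F_p((t))$. Use Section 2.3 with $b=b_w$.

Suppose that $x$ and $b$ have the same image in $\pi_1(M)$ and that $Y_P(w,x)\ne\emptyset$. We claim that $x=\tau_M$.

For $m\in\mathcal I_Mx\mathcal I_M$, some $nm$ with $n\in N(L)$ lies in $\mathcal Iw\mathcal I$. It has the Newton point of $m$. Maximality of $b$ gives $|\nu_m|\le|\nu|$ for a Weyl invariant Euclidean norm. But $\nu$ is the orthogonal projection of $\nu_m$ to the center of $M$, so $\nu_m=\nu$.

Thus $\mathcal I_Mx\mathcal I_M$ consists of basic elements. By Fact 2.1(2), every element $\le x$ is basic. If $x\ne\tau_M$, then $s'\tau_M\le x$ for a simple affine reflection $s'$ of $M$. In one factor $PGL_h$ this element has two cycles. As the degree is prime to $h$, it is not basic. This proves the claim.

Since $X^M_{\tau_M}(b)$ is discrete, (2.4) now gives $\dim X_w(b)=\max_P\dim Y_P(w,\tau_M)$.

Next work over $\mathbb F_q((t))$. Evaluation at Weyl elements identifies $\pi_\chi^{\mathcal I}$ with the sum over $P$ of the lines $(\mathrm{St}_M\otimes\chi)^{\mathcal I_M}$. The diagonal entry of $1_{\mathcal Iw\mathcal I}$ at $P$ is the sum of $\delta_P^{1/2}(y)(\mathrm{St}_M\otimes\chi)(y)$ over $y\in(P\cap\mathcal Iw\mathcal I)/(P\cap\mathcal I)$.

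Above each coset in $\mathcal I_Mx\mathcal I_M/\mathcal I_M$ there are $\delta_P(x)^{-1}\#Y_P(w,x)(\mathbb F_q)$ such $y$. The function $1_{\mathcal I_Mx\mathcal I_M}$ acts on $\mathrm{St}_M^{\mathcal I_M}$ by a sign $\mathrm{sgn}(x)$. Hence
$$\mathrm{tr}\,\pi_\chi(1_{\mathcal Iw\mathcal I})=\sum_{P,x}\mathrm{sgn}(x)\,\delta_P(x)^{-1/2}\,\#Y_P(w,x)(\mathbb F_q)\,\chi(x).\tag{4.1}$$

By the claim there is no cancellation in the coefficient of $\chi(b)$. It equals
$$\pm q^{\langle\rho,\nu\rangle}\sum_P\#Y_P(w,\tau_M)(\mathbb F_q).$$
Let $q$ grow through fields over which all components of these varieties are defined. The Lang–Weil estimate and Lemma 4.2 give
$$2\dim X_w(b)+\langle2\rho,\nu\rangle\le\ell(w)+\dim\mathcal B_{u(b)}.$$
It remains to subtract the equality of Fact 2.1(3). ∎

### 4.3. The Siegel case

We first reduce Theorem 1.2 to $f=0$. An admissible $w$ of $p$-rank $f$ has $f$ fixed points per period. Deleting them and their negatives leaves an admissible $w'$ of genus $g-f$. By (2.1),
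$$\ell(w)-\ell(w')=f(g-f)+f(f+1)/2.$$
Adding $f$ ordinary factors to a polygon raises $c$ by the same amount.

By (2.2), an element $x\le w$ of $p$-rank $f$ has the same fixed points as $w$. Among such elements the Bruhat order is that of genus $g-f$. So $\xi_w$ is $\xi_{w'}$ plus $f$ ordinary factors, by Fact 2.1(2). Both assertions of the theorem are therefore reduced to $f=0$.

For $f=0$ we have $M_0=\prod GL_{h_i}\times GSp_{\epsilon-1}$. So $u(b)$ has Jordan type $\lambda=(h_1,h_1,\dots,h_r,h_r,\epsilon)$ in $SO_{2g+1}$. Its centralizer has dimension
$$z=\tfrac12\Bigl(\sum_{i,j}\min(\lambda_i,\lambda_j)-\#\{i;\ \lambda_i\text{ odd}\}\Bigr).$$
Hence $\dim\mathcal B_{u(b)}=(z-g)/2=a(\xi)$, which proves the inequality of Theorem 1.2.

## 5. KR strata of maximal dimension

In this section $f=0$, and $Z$ has period $1$. We write $t_+=\max(t,0)$.

**Lemma 5.1.** *Choose $T$ cut points per period in $\mathbb R\smallsetminus Z$, and an integer $l\geq 1$. Let $\delta_w(a)$ be the number of cut points between $a$ and $w(a)$, and put $\Delta(w)=\sum_{a\bmod1}(l-\delta_w(a))_+$. Suppose that*
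$$\Delta(w)\le\sum_{(m,n)\in\xi}\bigl(l(m+n)-Tm\bigr)_+.$$
*Then $\xi_w$ lies on or above the supporting line of $\xi$ of slope $l/T$.*

*Proof.* Number the cut points $\theta_t$ increasingly. Then
$$\Delta(x)=\sum_{t\bmod T}\#\{a>\theta_t;\ x(a)<\theta_{t+l}\},$$
so $\Delta$ is monotone for the Bruhat order. Choose $x\le w$ with $[x]=\xi_w$. On a cycle of length $h$ and slope $m/h$ the numbers $\delta_x(a)$ add up to $Tm$. This cycle therefore contributes at least $(lh-Tm)_+$ to $\Delta(x)$. Thus $\max_y(ly-T\xi_w(y))\le\max_y(ly-T\xi(y))$. ∎

### 5.1. Equal heights

Let all simple factors have height $h\ge3$; height $2$ is covered in Section 5.2. Let their slopes be $m_1/h\ge\dots\ge m_{2r}/h$. Put $i'=2r+1-i$, so that $m_i+m_{i'}=h$.

Place a symmetric cluster of points $(t,1)<\dots<(t,2r)$ at each $t/h$, and define
$$w(t,i)=(t+m_i,i'),\qquad x(t,i)=(t+m_i,i).$$
The inversions of $w$ are the pairs $(t,i),(t',j)$ with $i<j$ and $0\le t'-t\le m_i-m_j$.

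In particular, any two points sent to the same cluster form an inversion. So $w$ is the longest element in its coset under the parabolic subgroup preserving the clusters. That coset contains $x$, and hence $\xi_w\ge[x]=\xi$. Lemma 5.1, with one cut point between consecutive clusters and $l=m_j$, gives $\xi_w\le\xi$.

There are $h\sum_{i<j}(m_i-m_j+1)$ inversions. For $i\le r$, the symmetric ones of type $(i,i')$ are given by $t+t'\in\{0,h\}$. Their number is $m_i-m_{i'}+2$ for even $h$, and $m_i-m_{i'}+1$ for odd $h$. On the other hand,
$$2c(\xi)=h\sum_{i<j}(m_i-m_j)+\sum_{i\le r}(m_i-m_{i'}).$$
So (2.1) yields $\ell(w)-c(\xi)=hr(r-1)+r(\lfloor h/2\rfloor+1)=a(\xi)$.

### 5.2. Unit slopes

We may assume $r\ge1$. We draw non-crossing chords in the circle $\mathbb R/\mathbb Z$. An arc or chord is *stable* if it is preserved by $a\mapsto-a$. Put $v_i=1$ if $h_i$ is odd, $v_i=2$ if $h_i=2$ and $s$ is odd, and $v_i=0$ otherwise.

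For even $s$, start with $\mathcal L_{r+1}=\emptyset$ and $h_{r+1}=v_{r+1}=0$. For odd $s$, start with one stable chord, let $\mathcal L_{r+1}$ consist of its two arcs, and put $h_{r+1}=v_{r+1}=2$.

For $i=r,\dots,1$, choose a symmetric family $\mathcal L_i$ of $h_i$ disjoint very short arcs, avoiding earlier endpoints. We require that exactly $v_i$ of them are stable, and that every arc of $\mathcal L_{i+1}$ contains one of them.

This is possible. Put one arc into each arc of $\mathcal L_{i+1}$, but use a mirror pair in $(v_{i+1}-v_i)_+$ of the stable ones. Add a stable arc if $v_i>v_{i+1}$. At most $h_i$ arcs are used, since $v_i\equiv h_i\bmod2$ and $v_i\ne v_{i+1}$ implies $h_i>h_{i+1}$. Fill up with mirror pairs.

Join the endpoints of each arc by a chord. We get $g$ chords, of which $v=\sum_{i\le r}v_i+(\epsilon-1)/2$ are stable. Let $Z\subset\mathbb R$ be the set of lifts of the endpoints. Let $w$ send each point to the next lift of the other endpoint of its chord. This element is admissible.

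**Proposition 5.2.** *We have $\xi_w=\xi$ and $\ell(w)=c(\xi)+a(\xi)$.*

*Proof.* Define $x$ on the endpoints of $\mathcal L_i$, $i\le r$, as follows. Number their lifts consecutively by $\mathbb Z$, with left endpoints even. Then $w(d)=d+1$ for even $d$, and $w(d)=d+2h_i-1$ for odd $d$. Put $x(d)=d+2$ and $x(d)=d+2h_i-2$, respectively. On the initial chord let $x=w$. Then $[x]=\xi$.

On $\mathcal L_i$, the two counts in (2.2) agree for even $c$. For odd $c$, the count for $w$ minus that for $x$ is $1_{a\le c-1}-1_{a\le c-2h_i+2}\ge0$. Summing over $i$ gives $x\le w$, so $\xi_w\ge\xi$.

Next, number the arcs so that the $j$-th arc of $\mathcal L_{i+1}$ contains the $j$-th arc of $\mathcal L_i$. For $2\le T\le h_1$, put a cut point into each of the first $T$ arcs of $\mathcal L_1$, and take $l=1$. Then $\Delta(w)$ counts the chords with all cut points on one side. The initial chord, and the first $\min(h_i,T)$ chords of $\mathcal L_i$, are not of this kind. So $\Delta(w)\le\sum_i(h_i-T)_+$. Lemma 5.1 and the symmetry of the polygons give $\xi_w\le\xi$.

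Two non-crossing chords contribute exactly two inversions. These are symmetric precisely when the chords are mirror images. Hence $2\ell(w)=g(g-1)+(g-v)$. Summing the positive roots over pairs of simple factors gives
$$c(\xi)=\sum_{i<j}(h_ih_j-2h_j)+\sum_i\frac{(h_i+1)(h_i-2)}2+\frac{\epsilon-1}2\sum_i(h_i-2).$$
Adding $a(\xi)$ and using $g=\sum_ih_i+(\epsilon-1)/2$, we obtain $(g^2-v)/2=\ell(w)$. ∎

This completes the proof of Theorem 1.2.

## 6. Geometric structure of the maximal strata

### 6.1. The fibers over a Levi subgroup

Let $\xi$ have unit slopes, and use the notation of Section 2.3. The group $P$ is given by a periodic partition $Z=Z_1\sqcup\dots\sqcup Z_l$ with $Z_{l+1-i}=-Z_i$ and non-increasing slopes. The cycles of $\tau_M$ are the simple factors of $\xi$. Negation sends each cycle to its *partner*.

**Lemma 6.1.** *Let $w$ be admissible and $X_x^M(b)\neq\emptyset$. Consider, up to negation, the unordered pairs of cycles of $\tau_M$ which have slopes $\ne0,1$ and lie in different parts $Z_i$. Give a pair of heights $h,h'$ the weight $\lfloor h/2\rfloor+1$ if they are partners, and $\min(h,h')$ otherwise. Then $\dim Y_P(w,x)$ is at most the sum of the weights.*

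*Proof.* The order $\mathfrak A$ is the sum of its matrix blocks $\mathfrak A_{ij}$. We solve $nx,\ \varpi x^{-1}n^{-1}\in\mathfrak A$. The diagonal blocks give $x,\varpi x^{-1}\in\mathfrak A$.

The element $n$ is determined by its blocks $n_{ij}$ with $i<j$ and $i+j\ge l+1$. Choose them in order of increasing $j-i$. Solvability at each step is a closed condition on the earlier blocks. The solutions then form a coset of
$$R_{ij}(x)=\mathfrak A_{ij}x^{-1}\cap\varpi^{-1}x\mathfrak A_{ij}.$$
For $i+j=l+1$, both $R_{ij}$ and $\mathfrak A_{ij}$ are to be intersected with $\mathrm{Lie}\,N$. Hence
$$\dim Y_P(w,x)\le\sum\mathrm{length}\bigl(R_{ij}(x)/\mathfrak A_{ij}\bigr).\tag{6.1}$$

The lengths are $\mathcal I_M$-biinvariant and upper semicontinuous in $x$, so we may bound them at $x=\tau_M$. They count the pairs $(a,c)\in Z_i\times Z_j$ with
$$x^{-1}(c)<a<c<x^{-1}(a)+2g,\tag{6.2}$$
modulo translation, and for $i+j=l+1$ also modulo $(a,c)\mapsto(-c,-a)$.

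Let $a$ run through a cycle $(m,n)$ of height $h$, and $c$ through a cycle $(m',n')$ of height $h'$. Each $a$ lies in $m'$ intervals $(x^{-1}(c),c)$. Each $c$ lies in $n$ intervals $(a,x^{-1}(a)+2g)$. So there are at most $\min(hm',nh')$ pairs.

This number is $0$ if one of the slopes is $0$ or $1$. Otherwise it equals $\min(h,h')$, because $m/h\ge m'/h'$ and the slopes are unit slopes.

For partners we have $m'=1$. A pair fixed by the involution has its midpoint in $g\mathbb Z\cap(x^{-1}(c),c)$. So there are at most two fixed pairs, and at most $\lfloor h/2\rfloor+1$ orbits. ∎

The next lemma is [GY2] for even $g$. We need it for both parities.

**Lemma 6.2.** *For supersingular $\xi$ and admissible $w$ we have $\dim X_w(\xi)\le g\lfloor g/2\rfloor$.*

*Proof.* This is clear for $g\le1$. Put $g_0=g-2$ and take $M=GL_2\times GSp_{2g_0}$, so $l=3$. In (2.4), $x$ has no fixed point, so it sends each element of $Z_3$ to the next one. Lemma 6.1 gives $\dim Y_P(w,x)\le2g_0+2$. By induction it suffices to exclude equality for odd $g_0$.

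Assume equality. Then $R_{23}(x)/\mathfrak A_{23}$ has length $2g_0$, which forces
$$R_{23}(x)=\mathfrak A_{23}x^{-1}=\varpi^{-1}x\mathfrak A_{23}.$$
Moreover, every element of $R_{23}(x)$ occurs as $n_{23}$ in a solution. Let $c'<c<c''$ be consecutive in $Z_3$. Evaluating the two lattices at $e_c$ and comparing indices shows that $Z_2\cap(c',c)$ has $g_0$ elements.

Also $R_{13}(x)/\mathfrak A_{13}$ has length $2$, so both pairs (6.2) are fixed by the involution. Thus $Z_1\cap(c',c)$ is a single point $a$, with $a+c=2gj$ for some $j\in\mathbb Z$.

For a solution $n$, the vector $ne_c$ involves only indices $>c'$, and $ne_{c''}$ only indices $>c$. We have
$$0=\psi(ne_c,ne_{c''})=\psi(n_{23}e_c,n_{23}e_{c''})+\psi(n_{13}e_c,e_{c''})+\psi(e_c,n_{13}e_{c''}).$$
In the last two terms all index sums exceed $2gj$. So the first term has valuation $>j$.

The interval $(a,c)$ is symmetric about $gj$, so it contains an even number of points of $Z_2$. As $g_0$ is odd, there is a point $d\in Z_2\cap(c',a)$. We may choose $n_{23}e_c=e_d$ and $n_{23}e_{c''}=e_{2gj-d}$. Then the first term has valuation $j$, a contradiction. ∎

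### 6.2. Proof of Theorem 1.3

(1) Suppose that $\xi$ has unit slopes. Let $M$ be the product of $GSp_{2s}$ and one general linear group for each simple factor of slope $<\frac12$.

Let $x$ contribute to (2.4). On a factor $(1,h-1)$ it moves every point forward, by one step on average. So it has length $0$ there. Lemma 6.2 gives $\dim X_x^M(b)\le s\lfloor s/2\rfloor$. The weights in Lemma 6.1 add up to $a(\xi)-s\lfloor s/2\rfloor$. Hence $\dim\mathcal N_\xi\le c(\xi)+a(\xi)$, and Theorem 1.2 provides a KR stratum of this dimension.

Now suppose that $\xi$ does not have unit slopes. Replace each factor $(m,n)$ with $2\le m<n$ by $m$ factors $(1,n_i)$ with $n_i\ge1$ and $\sum n_i=n$. Do the same for the duals. We obtain $\xi'>\xi$ with unit slopes and with $r'>r$ dual pairs.

Splitting a height as $h'+h''$ raises $a$ by at least $2\min(h',h'')-1\geq 1$. So $a(\xi')\ge a(\xi)+r'-r$.

Choose $w'$ with $\xi_{w'}=\xi'$ and $\ell(w')=c(\xi')+a(\xi')$. By Facts 2.1(2) and 2.2, the closure of $\mathcal A_{w'}$ contains a point $y$ of $\mathcal N_\xi$. By purity [dJO, Thm. 4.1], the locus in an irreducible variety where the polygon is not generic has pure codimension one. Apply this repeatedly to components through $y$. After at most $d(\xi')-d(\xi)$ steps the generic polygon is $\xi$. Therefore
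$$\dim\mathcal N_\xi\ge\ell(w')-d(\xi')+d(\xi)=\frac{c(\xi')+c(\xi)}2+a(\xi')-\frac{r'-r}2>c(\xi)+a(\xi).$$
By Theorem 1.2, no KR stratum with generic polygon $\xi$ has this dimension.

(2) Here $\dim X_w(\xi)=a(\xi)$. Let $M$ be the centralizer of $\nu$. A top-dimensional component is generically contained in one piece $(P,x)$ of (2.4).

As in the proof of Theorem 4.3, all elements of $\mathcal I_Mx\mathcal I_M$ are basic. By [GHN, Prop. 5.6], this means that $x=u\tau_M$ with $u$ in a finite $\tau_M$-stable standard parabolic subgroup. By [He1, §4], $X_x^M(b)$ is then a disjoint union of perfected Deligne–Lusztig varieties of dimension $\ell(u)$.

In a factor $GL_{hd}$ of slope $1/h$, such a subgroup is contained in one of type $S_d^{\,h}$. For the factor $GSp_{2s}$ use [GY1, Prop. 1.3]. It follows that
$$\ell(u)\le a_M:=\sum_{h\ge3}h\binom{d(1,h-1)}2+s\lfloor s/2\rfloor.$$
Equality holds only if the Deligne–Lusztig variety is $X(w_0)$ for $\overline G_\xi$.

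The weights in Lemma 6.1 add up to $a(\xi)-a_M$. So $\ell(u)=a_M$, and (6.1) is an equality. In particular none of the closed conditions in its proof is proper.

The union of the fibers (2.3) over all admissible $w$ is therefore an iterated torsor under the perfect unipotent groups $(\Phi-1)^{-1}R_{ij}(m')/\mathfrak A_{ij}$. The slopes of $\Phi$ are now positive. So $\Phi-1$ is invertible and these groups are connected. Hence the union is a perfected affine space. The fiber for our $w$ is locally closed in it and has the same dimension, so it is open and dense. ∎

## 7. The unitary case

Theorem 4.3 also applies to unitary Shimura varieties whose group at $p$ is $GL_n\times\mathbb G_m$. If the simple factors of $b_w$ have heights $h_1,h_2,\dots$, it reads
$$\ell(w)\le\langle2\rho,\nu_{b_w}\rangle+\sum_{i<j}\min(h_i,h_j).$$
When all heights equal some $h\ge2$, the construction of Section 5.1, without the symmetry, attains this bound.

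For signature $(n_1,n_2)$, the largest basic KR stratum therefore has dimension $n(\gcd(n_1,n_2)-1)/2$. For coprime signature only the minimal stratum is basic, as anticipated in [GY1, §7] and known from [GHN].
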